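\documentclass[prd,amsmath,amssymb,twocolumn]{revtex4}
\begin{document}

\title{How can $N_X(1625)$ decay, and how much of it can be a molecule?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sum the $\pi N$, $\eta N$, $K\Lambda$ and $K\Sigma$ rescattering in
the decay of $N_X(1625)$ to all orders, using physical thresholds and an
SU(3) contact kernel whose octet part is arbitrary. The unknown binding
force drops out of two exact sum rules, whose coefficients are fixed by
$KN$ scattering. We find: (1) the three partial widths obey a sharp
triangle inequality. With loops subtracted at threshold it gives
$B(K\Lambda)<19\%$ for every mixture of molecular and three-quark
components, and it excludes both decay patterns obtained earlier at one
loop; (2) if the antidecuplet force vanishes, as it does at leading
chiral order, a resonance pole at the BES mass and width has a molecular
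probability below $0.46$, for all other forces and all subtraction
constants. A pure molecule of this mass is wider than $120$ MeV. The
triangle inequality can be tested with the S-wave spectra of
$J/\psi\to\bar pK^+\Lambda$, $\bar p\eta p$ and $\bar p\pi N$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The $K^-\bar\Lambda$ spectrum of $J/\psi\to pK^-\bar\Lambda$ is enhanced
near threshold \cite{BES1}. The BES Collaboration attributed this to the
antiparticle of a $J^P=\frac12^-$ state $N_X(1625)$, with the preliminary
parameters \cite{BES2,LZ}
\begin{equation}
M=1625^{+5+13}_{-7-23}\ {\rm MeV},\quad
\Gamma=43^{+10+28}_{-7-11}\ {\rm MeV}.\label{bes}
\end{equation}
The product of its production and $K\Lambda$ branching fractions is
$(9.14^{+1.30+4.24}_{-1.25-8.28})\times10^{-5}$.

A chiral quark model finds that $K\Sigma$ binds and $K\Lambda$ does not
\cite{Huang}. The enhancement has also been described through the
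coupling of $N(1535)$ to $K\Lambda$ \cite{LiuZou,Geng}. The decays of a
molecular $N_X$ were calculated by Liu and Zhang \cite{LZ,Liu09}, with
one constituent channel and at most one rescattering. They obtained
$[\Gamma(\pi N)+\Gamma(\eta N)]/\Gamma(K\Lambda)\simeq3\times10^{-4}$ for
a $K\Lambda$ molecule and about $10^2$ for a $K\Sigma$ molecule. They
argued qualitatively that neither picture is satisfactory.

Coupled-channel studies of this partial wave do sum the rescattering
\cite{KSW,Inoue,BMM,Sekihara,Molina,Li26}, but each of them chooses or
fits a particular interaction. General relations between widths and
compositeness need branching fractions or the total compositeness as
input \cite{Oller}. Flavor symmetry gives well-known relations among
tree-level couplings \cite{deSwart}, and it decomposes the unitarized
amplitude when the thresholds are degenerate \cite{Hyodo,Bruns}. None of
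these results tells us which decays are possible when the binding force
is unknown and the thresholds are spread over $600$ MeV.

In this work we answer that question. The attraction, and any three-quark
state, resides in the two flavor octets. The other two flavor directions
are exotic, and their forces are measured in $KN$ scattering. Projecting
the coupled equations on the exotic directions removes the unknown force
exactly. We obtain the complete set of allowed decay patterns, and a bound
on the molecular probability that needs only the pole position. To our
knowledge both are new.

Sect.~\ref{sec2} contains the derivations and Sect.~\ref{sec3} applies
them to $N_X(1625)$. In Sect.~\ref{sec4} we discuss tests and limitations.

\section{FORMULATION}\label{sec2}

\subsection{Two sum rules for the decay amplitudes}

We consider the positively charged state, whose widths equal those of its
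antiparticle. The S-wave channels $\pi N$, $\eta N$, $K\Lambda$,
$K\Sigma$ with $I=\frac12$ are labelled $i=\pi,\eta,\Lambda,\Sigma$, where
\begin{eqnarray*}
|\pi N\rangle&=&(|\pi^0p\rangle+\sqrt2\,|\pi^+n\rangle)/\sqrt3,\\
|K\Sigma\rangle&=&(|K^+\Sigma^0\rangle+\sqrt2\,|K^0\Sigma^+\rangle)/\sqrt3.
\end{eqnarray*}
Let $\mathcal P$ and $\mathcal B$ be the usual traceless meson and baryon
matrices. The octet states $\sqrt6(\mathcal{PB})_{13}$ and
$\sqrt6(\mathcal{BP})_{13}$ have components $(3,1,-2,0)$ and
$(0,-2,1,3)$. Their orthogonal complement is spanned by
\begin{equation}
n=(1,3,3,1),\qquad \bar n=(1,-1,1,-1).
\end{equation}
The interchange $\mathcal P\leftrightarrow\mathcal B$ reverses the order
of the components. Hence the even vector $n$ is the $\mathbf{27}$ and the
odd vector $\bar n$ is the $\overline{\mathbf{10}}$. The $K\Lambda$
channel has exotic weight $\frac9{20}+\frac14=70\%$.

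We use the standard on-shell form of the coupled equations \cite{OR,OM},
\begin{equation}
T=U+ULT,\qquad L={\rm diag}(L_i).\label{T}
\end{equation}
Put $\rho_i={\rm Im}\,L_i$. At a real energy $W$, $\rho_i$ is positive in
open channels and zero in closed ones, and $S=1+2i\sqrt\rho\,T\sqrt\rho$.
We call $L_i=ik_i$ the \emph{minimal scheme}, where
\begin{equation}
k_i^2=\frac{[W^2-(M_i+m_i)^2][W^2-(M_i-m_i)^2]}{4W^2}
\end{equation}
and $M_i$, $m_i$ are the baryon and meson masses. Subtraction constants,
separable form factors and vertex factors such as $1/f_\pi$, $1/f_K$ only
change the functions $L_i$.

The most general SU(3)-symmetric kernel is
\begin{equation}
U=U_8(W)-\frac a{20}\,nn^T-\frac{\bar a}4\,\bar n\bar n^T,\label{U}
\end{equation}
with $U_8n=U_8\bar n=0$. The real symmetric matrix $U_8$ may have any
strength and any energy dependence. It includes the poles due to
three-quark states, which cannot belong to $\mathbf{27}$ or
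$\overline{\mathbf{10}}$. The $KN$ states with $I=1$ and $I=0$ are pure
$\mathbf{27}$ and $\overline{\mathbf{10}}$. For loops that vanish at
threshold, $-a$ and $-\bar a$ are therefore the two $KN$ scattering
lengths. Vector exchange with $F$-type coupling, which is the leading
chiral force, has attraction in the ratio $3:3:0:-2$ in
$\mathbf8,\mathbf8',\overline{\mathbf{10}},\mathbf{27}$ \cite{Hyodo}. It
gives $\bar a=0$.

The amplitudes $x_i$ for decay into channel $i$ solve
\begin{equation}
x=s+ULx,\qquad n^Ts=\bar n^Ts=0.\label{x}
\end{equation}
This equation covers three situations.
\begin{itemize}
\item[(i)] At a pole of $T$ the residue is proportional to $xx^T$, and
$s=0$. This includes every molecule, whatever its composition.
\item[(ii)] For a three-quark state, $s$ is the bare vertex.
\item[(iii)] In $J/\psi\to\bar p+i$, $s$ is the production vertex. It is
an octet because $J/\psi$ is a singlet, as in Ref.~\cite{Geng}.
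Rescattering off the $\bar p$ is neglected.
\end{itemize}
At real $W$ the partial widths, or the S-wave spectra, are
$\Gamma_i\propto\rho_i|x_i|^2$.

Multiply Eq.~(\ref{x}) by $n^T$ and by $\bar n^T$. Both $s$ and $U_8$
disappear, leaving
\begin{equation}
\sum_in_id_ix_i=0,\qquad\sum_i\bar n_i\bar d_ix_i=0,\label{sum}
\end{equation}
where $d_i=1+aL_i$ and $\bar d_i=1+\bar aL_i$. These sum rules hold to
all orders in $U$ and in the threshold splittings. With a prime denoting
a sum over $\pi,\eta,\Lambda$, they read
\begin{eqnarray}
&&x_\Sigma={\sum_i}'h_ix_i,\qquad{\sum_i}'c_ix_i=0,\label{hc}\\
&&h_i=\bar n_i\bar d_i/\bar d_\Sigma,\qquad c_i=n_id_i+h_id_\Sigma.
\nonumber
\end{eqnarray}
We assume $\bar d_\Sigma\ne0$ and $c_\Lambda\neq0$, which holds in all
cases below. For $\bar a=0$,
\begin{equation}
c_\pi=d_\pi+d_\Sigma,\ \ c_\eta=3d_\eta-d_\Sigma,\ \
c_\Lambda=3d_\Lambda+d_\Sigma.\label{c}
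\end{equation}
Setting $d_i=1$ returns the tree-level octet relation
$x_\pi+x_\eta+2x_\Lambda=0$.

\subsection{The allowed decay patterns}

Let $W$ lie between the $K\Lambda$ and $K\Sigma$ thresholds, and define
$t_i=|c_i/c_\Lambda|\sqrt{\rho_\Lambda/\rho_i}$.

\medskip\noindent\textbf{Result 1.} \emph{For every $U_8$ and $s$,}
\begin{equation}
\big|t_\pi\sqrt{\Gamma_\pi}-t_\eta\sqrt{\Gamma_\eta}\big|
\le\sqrt{\Gamma_\Lambda}\le
t_\pi\sqrt{\Gamma_\pi}+t_\eta\sqrt{\Gamma_\eta}.\label{tri}
\end{equation}
\emph{Every pattern obeying Eq.~(\ref{tri}) occurs for some real $U_8$
and $s$. In particular, the following bound is attained:}
\begin{equation}
R\equiv\frac{\Gamma_\pi+\Gamma_\eta}{\Gamma_\Lambda}
\ge\frac1{t_\pi^2+t_\eta^2}.\label{R}
\end{equation}

By Eq.~(\ref{hc}) the three numbers $c_ix_i$ close a triangle, which is
Eq.~(\ref{tri}). The Cauchy--Schwarz inequality then gives
Eq.~(\ref{R}), with equality for
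\begin{equation}
\Gamma_i/\Gamma_\Lambda=t_i^2/(t_\pi^2+t_\eta^2)^2,\qquad i=\pi,\eta.
\label{maxL}
\end{equation}

Conversely, take widths obeying Eq.~(\ref{tri}), not all zero. Choose
phases that close the triangle and define $x_\Sigma$ by Eq.~(\ref{hc}).
The exotic components of Eq.~(\ref{x}) then hold. The remaining components
read $p=s+U_8q$, where $p$ and $q$ are the octet projections of $x$ and
$Lx$. If $q$ vanished, then
$$(Lx)^\dagger x=-\frac a{20}|n^TLx|^2-\frac{\bar a}4|\bar n^TLx|^2$$
would be real. But its imaginary part is $-\sum_i\rho_i|x_i|^2<0$. Thus
$q\neq0$, and we can fix the overall phase so that $v={\rm Im}\,q\ne0$.
With $u={\rm Im}\,p$, take
$$U_8=\frac{uv^T+vu^T}{v^Tv}-\frac{(u^Tv)\,vv^T}{(v^Tv)^2}.$$
Then $U_8v=u$, so $s=p-U_8q$ is real. This proves Result 1.

\subsection{The molecular probability}

Now let $W_R=M-i\Gamma/2$ be a pole, with $L_i=b_i+ik_i$ and arbitrary
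real subtraction constants $b_i$. At the pole $\rho_i={\rm Re}\,k_i$. We
separate the contact force from any number of compact levels,
\begin{equation}
U=U_0+\sum_\nu\frac{\gamma_\nu\gamma_\nu^T}{E_\nu-W},
\end{equation}
with real constants $U_0=U_0^T$, $\gamma_\nu$ and $E_\nu$. The amplitude
of level $\nu$ is $z_\nu=\gamma_\nu^TLx/(E_\nu-W_R)$. Multiplying $x=ULx$
by $(Lx)^\dagger$ and taking the imaginary part gives the usual flux
balance of a decaying state,
\begin{equation}
\sum_i\rho_i|x_i|^2=\frac\Gamma2\sum_\nu|z_\nu|^2.\label{flux}
\end{equation}

Channels with $\rho_i>0$ carry flux away. A channel with $\rho_i<0$ has
${\rm Im}\,k_i>0$ and is localized, with norm
$N_i=2|\rho_i||x_i|^2/\Gamma$. Indeed, near threshold
${\rm Re}\,k_i\,{\rm Im}\,k_i=-\mu_i\Gamma/2$ with $\mu_i$ the reduced
mass, so that $N_i=2\mu_i\int_0^\infty|x_ie^{ik_ir}|^2dr$. The molecular
probability is
\begin{equation}
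X=\frac{\sum N_i}{\sum N_i+\sum|z_\nu|^2}
=\frac{\sum_{\rho_i<0}|\rho_i||x_i|^2}{\sum_{\rho_i>0}\rho_i|x_i|^2}.
\label{X}
\end{equation}
It becomes Weinberg's compositeness \cite{Weinberg} when the decays are
switched off. A \emph{pure molecule} is a pole produced by $U_0$ alone.
It has $X=1$, whichever channels supply the attraction.

The \emph{resonance sheet} adjoins the real axis between the $K\Lambda$
and $K\Sigma$ thresholds. On it only $\rho_\Sigma$ is negative.

\medskip\noindent\textbf{Result 2.} \emph{Let $U\bar n=0$, with no
symmetry imposed on the rest of $U$. A pole on the resonance sheet has}
\begin{equation}
X\le X_0\equiv|\rho_\Sigma|\left(\frac1{\rho_\pi}+\frac1{\rho_\eta}
+\frac1{\rho_\Lambda}\right).\label{X0}
\end{equation}
\emph{No pure molecule exists where $X_0<1$. Wherever $X_0>1$, one exists
for a suitable kernel of this kind and a common subtraction constant.}
\medskip

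From $U\bar n=0$ we get $x_\Sigma=x_\pi-x_\eta+x_\Lambda$. Hence
$|x_\Sigma|^2\le(\sum'\rho_i^{-1})(\sum'\rho_i|x_i|^2)$, which is
Eq.~(\ref{X0}). The converse is proved in the Appendix. The exclusion of
a constant kernel for $X_0<1$ uses only $\rho_i={\rm Im}\,L_i$. It
therefore applies to any loop functions with these signs of $\rho_i$.

For the kernel (\ref{U}) we can use both sum rules and allow
$\bar a\ne0$. We have $x_\Sigma=\sum'(h_i-\tau c_i)x_i$ for every $\tau$,
so that
\begin{equation}
X\le|\rho_\Sigma|\,{\sum_i}'\frac{|h_i-\tau c_i|^2}{\rho_i}.\label{X1}
\end{equation}
The best choice is
$\tau=(\sum'c_i^*h_i/\rho_i)/(\sum'|c_i|^2/\rho_i)$. Equality then holds
for
\begin{equation}
\rho_ix_i\propto(h_i-\tau c_i)^*,\label{maxS}
\end{equation}
which satisfies $\sum'c_ix_i=0$.

Finally, a quasibound $K\Lambda$ state lies on the sheet that adjoins the
real axis below the $K\Lambda$ threshold. There $\rho_\Lambda<0$ as well.
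For $\bar a=0$, Eq.~(\ref{hc}) gives
\begin{eqnarray*}
c_\Lambda x_\Lambda&=&-c_\pi x_\pi-c_\eta x_\eta,\\
c_\Lambda x_\Sigma&=&(3d_\Lambda-d_\pi)x_\pi-3(d_\Lambda+d_\eta)x_\eta.
\end{eqnarray*}
The Cauchy--Schwarz inequality for each line yields
\begin{eqnarray}
X&\le&\frac{|\rho_\Lambda|}{|c_\Lambda|^2}
\left[\frac{|c_\pi|^2}{\rho_\pi}+\frac{|c_\eta|^2}{\rho_\eta}\right]
\nonumber\\
&&+\frac{|\rho_\Sigma|}{|c_\Lambda|^2}
\left[\frac{|3d_\Lambda-d_\pi|^2}{\rho_\pi}
+\frac{9|d_\Lambda+d_\eta|^2}{\rho_\eta}\right].\label{X2}
\end{eqnarray}

\section{Numerical results}\label{sec3}

All numbers follow by substitution in the formulas above. We take
$(m_\pi,m_\eta,m_K)=(138,548,494)$ MeV and
$(M_N,M_\Lambda,M_\Sigma)=(939,1116,1193)$ MeV. The $K^+p$ data give
$a=0.31$ fm, while analyses of the $I=0$ channel give $\bar a$ between
zero and about $0.1$ fm \cite{Gibbs}. Our default is the minimal scheme
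with $a=0.31$ fm and $\bar a=0$.

At $W=1625$ MeV the momenta are $k_i=(529.4,318.0,101.8,204.5i)$ MeV.
Eq.~(\ref{c}) becomes
\begin{eqnarray*}
&&c_\pi=1.679+0.832i,\qquad c_\eta=2.321+1.499i,\\
&&c_\Lambda=3.679+0.480i,
\end{eqnarray*}
and Result 1 gives
\begin{equation}
R\ge4.4,\qquad B(K\Lambda)\le\frac1{1+R}<19\%.\label{main}
\end{equation}

Table~\ref{tab1} shows the dependence on the input. The monopole row uses
\begin{equation}
L_i=\frac{\xi^3}{2(\xi-ik_i)^2}-\frac\xi2,\label{mono}
\end{equation}
the threshold-subtracted loop for the form factor $\xi^2/(\xi^2+k^2)$
\cite{Yamaguchi}. The pole row uses $\Gamma_i\propto|k_i||x_i|^2$ and the
momenta of Eq.~(\ref{kpole}). The last two rows let the four subtraction
constants vary independently, by up to $64$ and $191$ MeV. There each
$|c_i|$ is replaced by its least favorable value. In no case is
$K\Lambda$ responsible for half of the width.

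\begin{table}[htb]
\begin{tabular}{l|cccc}\hline
Input&$t_\pi$&$t_\eta$&$R\ge$&$B(K\Lambda)<$\\\hline
default&0.221&0.421&4.4&19\%\\
$a=0.4$ fm&0.231&0.481&3.5&23\%\\
$\bar a=0.1$ fm&0.236&0.392&4.7&18\%\\
monopole, $\xi=1$ GeV&0.211&0.340&6.2&14\%\\
pole residues&0.235&0.470&3.6&22\%\\\hline
$|ab_i|\le0.1$&$\le0.272$&$\le0.531$&2.8&27\%\\
$|ab_i|\le0.3$&$\le0.422$&$\le0.858$&1.09&48\%\\\hline
\end{tabular}
\caption{Bounds on the decays of $N_X(1625)$, valid for any octet
force.}\label{tab1}
\end{table}

Both patterns of Ref.~\cite{LZ} lie outside the allowed region. The
$K\Lambda$ pattern misses Eq.~(\ref{main}) by four orders of magnitude.
The $K\Sigma$ pattern is
$\Gamma_\pi:\Gamma_\eta:\Gamma_\Lambda=27:70:1$, for which the left
inequality of Eq.~(\ref{tri}) would read $2.4\le1$. It fails in each of
the first five rows of Table~\ref{tab1}.

The closest counterparts of the two molecular pictures are the patterns
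with the largest $K\Lambda$ or $K\Sigma$ amplitude at a given total width.
They follow from Eqs.~(\ref{maxL}) and (\ref{maxS}) at real $W$ and are
listed in Table~\ref{tab2}. Both are dominated by $\eta N$, and their
ratios differ by less than a factor $2.5$. The decays thus separate the
two pictures far less than the one-loop estimate suggests.

\begin{table}[htb]
\begin{tabular}{l|ccc}\hline
&$\frac{\Gamma(\pi^0p)}{\Gamma(K^+\Lambda)}$
&$\frac{\Gamma(\eta p)}{\Gamma(K^+\Lambda)}$
&$\frac{\Gamma(\pi^+n)}{\Gamma(K^+\Lambda)}$\\\hline
largest $K\Lambda$ amplitude&0.32&3.5&0.64\\
$K\Lambda$ molecule \cite{LZ}&$1\times10^{-4}$&$5\times10^{-7}$
&$2\times10^{-4}$\\\hline
largest $K\Sigma$ amplitude&0.35&8.3&0.71\\
$K\Sigma$ molecule \cite{LZ}&9&70&18\\\hline
\end{tabular}
\caption{Extremal all-order decay ratios for the default input, compared
with the one-loop values.}\label{tab2}
\end{table}

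Following Ref.~\cite{LZ}, we multiply the ratios at the nominal mass by
the central BES rate. Eq.~(\ref{main}) then requires a product branching
fraction of at least $4\times10^{-4}$ for $\pi N$ and $\eta N$ together.

We turn to the molecular probability. At $W_R=(1625-21.5i)$ MeV the
momenta in MeV are
\begin{eqnarray}
&&k_\pi=529.4-14.7i,\quad k_\eta=318.9-26.1i,\nonumber\\
&&k_\Lambda=118.9-62.9i,\quad k_\Sigma=-33.7+207.7i.\label{kpole}
\end{eqnarray}
Result 2 gives, with no adjustable parameter,
\begin{equation}
X\le X_0<0.46.
\end{equation}
In the minimal scheme with $a=0.31$ fm, Eq.~(\ref{X1}) lowers this to
$X<0.29$ for $\bar a=0$ and gives $X<0.37$ for $\bar a=0.1$ fm.

The Appendix shows that, for $U\bar n=0$, a pure molecule is also
excluded in the following cases.
\begin{itemize}
\item[(a)] The pole is on the resonance sheet, with $M=1625$ MeV and any
$\Gamma\le120$ MeV.
\item[(b)] The pole is on the resonance sheet, with $1601\le M\le1639$
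MeV and $\Gamma\le73$ MeV. This contains the range (\ref{bes}), with the
errors added in quadrature.
\item[(c)] The pole is a quasibound $K\Lambda$ state with
$1601\le M\le1610$ MeV and $\Gamma\le53$ MeV, for the default input.
\item[(d)] The pole is that of Eq.~(\ref{kpole}), and the vertices carry
a monopole form factor with any $\xi\ge0.86$ GeV.
\item[(e)] The pole is that of Eq.~(\ref{kpole}), the kernel carries the
chiral energy factor $\sqrt{(W-M_i)(W-M_j)}$, and all $b_i\le0.8$ GeV.
\end{itemize}

\section{Discussion and conclusion}\label{sec4}

The kernel (\ref{U}) can be checked against the $K^+\Lambda$ scattering
length $f_0=T_{\Lambda\Lambda}$. For $\bar a=0$, projecting Eq.~(\ref{T})
as before gives $\sum'c_iT_{i\Lambda}=-3a$. At threshold, unitarity reads
${\rm Im}\,f_0=k_\pi|T_{\pi\Lambda}|^2+k_\eta|T_{\eta\Lambda}|^2$. Hence
\begin{equation}
|c_\Lambda f_0+3a|^2\le
\left(\frac{|c_\pi|^2}{k_\pi}+\frac{|c_\eta|^2}{k_\eta}\right)
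{\rm Im}\,f_0.
\end{equation}
For the default input this is a disk with center $(-0.26+0.24i)$ fm and
radius $0.24$ fm. It contains the coupled-channel value $(-0.30+0.22i)$
fm, whose correlation function closely resembles the measured one
\cite{Molina}. The single-channel fit of ALICE, $(-0.61+0.23i)$ fm
\cite{ALICE}, lies $0.12$ fm outside. It becomes allowed for
$ab_i=(0.1,0.1,-0.1,-0.1)$, which is well within the range of
Table~\ref{tab1}.

An almost pure $K\Lambda$ decay fails even without flavor symmetry.
Watson's relation $F=SF^*$, with $\Gamma_i\propto|F_i|^2$, gives
$$(1-|S_{\Lambda\Lambda}|)\sqrt{\Gamma_\Lambda}\le
\sqrt{(1-|S_{\Lambda\Lambda}|^2)\,\Gamma_{\rm rest}},$$
where $\Gamma_{\rm rest}$ sums all other channels. This inequality is
known from the pion form factor \cite{EL}. It implies
$\Gamma_{\rm rest}/\Gamma_\Lambda\ge|S_{\pi\Lambda}|^2/4
=3k_\pi k_\Lambda|f|^2$, with $f$ the S-wave amplitude for
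$\pi^0p\to K^+\Lambda$. Using the threshold value
$|f|^2=(25\pm5)\,\mu$b/sr \cite{FW} at $1625$ MeV makes the right side
about $0.01$.

Results 1 and 2 are exact within Eq.~(\ref{T}), but they are not theorems
of QCD. They neglect flavor breaking in the exotic rows of the kernel
that cannot be absorbed in $L_i$. In the minimal scheme a pure molecule at
the pole (\ref{kpole}) needs $\|U\bar n\|/\|\bar n\|>0.12$ fm (see the
Appendix), and we have not excluded a term of this size. Other channels,
such as $\pi\pi N$, leave Eq.~(\ref{tri}) intact if they couple through
the octets, because Eq.~(\ref{sum}) also holds for complex $U_8$. Distant
closed channels such as $K^*\Lambda$ act like the levels $E_\nu$ and are
counted in $1-X$. We have not excluded a quasibound $K\Lambda$ state wider
than $53$ MeV. Finally, the bounds on $X$ take the BES parameters as the
pole position, whereas Result 1 does not need a pole at all.

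To conclude, within this framework $N_X(1625)$ cannot decay mainly to
$K\Lambda$, and a pole at the central BES values is less than half
molecular. Neither statement depends on the force that forms the state.
By case (iii) of Sect.~\ref{sec2}, Eq.~(\ref{tri}) also holds for the full
S-wave spectra at each energy between the two kaon thresholds, including
the interfering $N(1535)$ and $N(1650)$. A joint partial wave analysis of
$J/\psi\to\bar pK^+\Lambda$, $\bar p\eta p$ and $\bar p\pi N$ at BESIII
can test it without separating these resonances.

\section*{Appendix}

\emph{Converse in Result 2.} Consider $Q(x)=\sum_i\rho_i|x_i|^2$ on the
vectors orthogonal to $\bar n$, and let $H=\sum'\rho_i^{-1}$. The real
vector $y=(\rho_\pi^{-1},-\rho_\eta^{-1},\rho_\Lambda^{-1},H)$ has
$Q(y)=H(1-X_0)<0$, while $y'=(1,1,0,0)$ has $Q(y')>0$. Thus
$x=y+i\lambda y'$ has $Q(x)=0$ for some real $\lambda\ne0$. Set all
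$b_i=b$, and let $q$ be the projection of $Lx$ orthogonal to $\bar n$.
Form the $4\times2$ matrices $Y=({\rm Re}\,x,{\rm Im}\,x)$ and
$Z=({\rm Re}\,q,{\rm Im}\,q)$. Since $q=bx+O(1)$, $Z$ has rank two for
large $b$. Since ${\rm Im}\,q^\dagger x=-Q(x)=0$, $Z^TY$ is symmetric. With
$Z^+=(Z^TZ)^{-1}Z^T$, define
$$U_0=YZ^++(YZ^+)^T-(Z^+)^TZ^TYZ^+.$$
This matrix is real and symmetric, with $U_0\bar n=0$ and $U_0Z=Y$. Hence
$U_0Lx=x$, and $W_R$ is a pole.

\medskip\emph{Kinematics.} Write $k_i^2=A_i-iC_i$, and put
$g=\Gamma^2/4$ and $r_i=(M_i^2-m_i^2)^2/(M^2+g)^2<1$. Then
\begin{eqnarray*}
A_i&=&\tfrac14[(M^2-g)(1+r_i)-2(M_i^2+m_i^2)],\\
C_i&=&\tfrac14M\Gamma(1-r_i),\\
({\rm Re}\,k_i)^2&=&\tfrac12\Big[\sqrt{A_i^2+C_i^2}+A_i\Big],\\
({\rm Im}\,k_i)^2&=&\tfrac12\Big[\sqrt{A_i^2+C_i^2}-A_i\Big].
\end{eqnarray*}
Differentiation shows that $A_i$ increases with $M$, that
$0<-\partial A_i/\partial g<1$, and that $C_i$ increases with $M$ and
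$\Gamma$. The largest $r_i$ is $r_\Sigma$, so $C_\Sigma/C_i$ is below one
and increases with $\Gamma$.

\medskip\emph{Case (a).} We have $\rho_i^2=C_i\,\phi(A_i/C_i)$ with the
increasing function $\phi(t)=(\sqrt{1+t^2}+t)/2$. For $\Gamma\le120$ MeV
the three open channels have $A_i>0$, so $A_i/C_i$ decreases with
$\Gamma$. The negative ratio $A_\Sigma/C_\Sigma$ increases, because
$\Gamma\,\partial|A_\Sigma|/\partial\Gamma<\Gamma^2/2<|A_\Sigma|$ and
$C_\Sigma/\Gamma$ increases. Thus $X_0$ increases with $\Gamma$. At
$\Gamma=120$ MeV, $\rho_i=(529.8,324.4,160.9,-86.7)$ MeV and $X_0=0.97$.

\medskip\emph{Case (b).} From $2|\rho_i\,{\rm Im}\,k_i|=C_i$ and
$C_\Sigma<C_i$,
$$X_0\le{\sum_i}'|{\rm Im}\,k_i|\,/\,{\rm Im}\,k_\Sigma.$$
On an interval $M_1\le M\le M_2$ we bound $|{\rm Im}\,k_i|$ from above
with $A_i(M_1)$ and $C_i(M_2)$, both at $\Gamma=73$ MeV. We bound
${\rm Im}\,k_\Sigma$ from below by its value at $M_2$ and $\Gamma=0$. For
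$[1601,1620]$ MeV this gives $X_0<(26+49+128)/212<1$. For $[1620,1639]$
MeV it gives $X_0<(26+46+101)/180<1$.

\medskip\emph{Case (c).} The same monotonicity gives the following ranges
in MeV:
\begin{center}
\begin{tabular}{c|cc}\hline
$i$&${\rm Re}\,k_i$&${\rm Im}\,k_i$\\\hline
$\pi$&$[512,520]$&$[-19,0]$\\
$\eta$&$[287,302]$&$[-36,0]$\\
$\Lambda$&$[-96,0]$&$[0,114]$\\
$\Sigma$&$[-38,0]$&$[226,243]$\\\hline
\end{tabular}
\end{center}
With $d_i=1+iak_i$ they imply $|c_\Lambda|^2>9.47$, $|c_\pi|^2<3.5$,
$|c_\eta|^2<8.8$, $|3d_\Lambda-d_\pi|^2<5.7$ and
$9|d_\Lambda+d_\eta|^2<40.2$. Eq.~(\ref{X2}) then gives
$X<(3.61+5.75)/9.47<1$.

\medskip\emph{Case (d).} For the loop (\ref{mono}),
$$\rho_i=\xi^3\,{\rm Re}\,k_i\,(\xi+{\rm Im}\,k_i)/|\xi-ik_i|^4.$$
For an open channel put $w=\xi+{\rm Im}\,k_i$ and
$\Delta={\rm Im}\,k_\Sigma-{\rm Im}\,k_i$. The form factor multiplies
$|\rho_\Sigma|/\rho_i$ by at most
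$[1+({\rm Re}\,k_i/w)^2]^2/(1+\Delta/w)^3$. Since
$(1+t)^{3/2}\ge1+3t/2$, this factor is at most one when
$w\ge2({\rm Re}\,k_i)^2/(3\Delta)$. By Eq.~(\ref{kpole}), that holds in
all three channels for $\xi\ge0.86$ GeV. Hence $X_0<0.46$.

\medskip\emph{Case (e).} The factor $\sqrt{(W-M_i)(W-M_j)}$ equals the
Weinberg--Tomozawa factor $W-(M_i+M_j)/2$ up to terms of second order in
$M_i-M_j$. Absorbing it gives $L_i=(W-M_i)(b_i+ik_i)$ and
$$\rho_i=(M-M_i)\,{\rm Re}\,k_i-\tfrac12\Gamma(b_i-{\rm Im}\,k_i).$$
If $\rho_\Sigma\ge0$, Eq.~(\ref{flux}) for a constant kernel and
$\bar n^Tx=0$ force $x=0$. Otherwise $X_0$ increases with each $b_i$. At
$b_i=0.8$ GeV one has $\rho_i=(0.346,0.201,0.0420,-0.0273)$ GeV$^2$ and
$X_0<0.87$.

\medskip\emph{Flavor breaking.} Drop the condition $U\bar n=0$. Then
$|\bar n^Tx|\le\|U\bar n\|\,\|Lx\|$. A pure molecule has
$\sum'\rho_i|x_i|^2=|\rho_\Sigma||x_\Sigma|^2$, so that
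$|\bar n^Tx|\ge(1-\sqrt{X_0})|x_\Sigma|$. In the minimal scheme,
$$\|Lx\|^2\le|x_\Sigma|^2\Big(|k_\Sigma|^2
+|\rho_\Sigma|\max_{i\ne\Sigma}\frac{|k_i|^2}{\rho_i}\Big).$$
At the pole (\ref{kpole}) the bracket is below $(250\ {\rm MeV})^2$. With
$\|\bar n\|=2$ this gives $\|U\bar n\|/\|\bar n\|>0.12$ fm.

\end{document}
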